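\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}{Observation}
\newtheorem{conj}{Conjecture}
\newtheorem{qu}{Question}
\newtheorem{prob}{Problem}
\newtheorem*{cdthm}{The Cauchy--Davenport Theorem}
\newtheorem*{vosper}{Vosper's Theorem}
\theoremstyle{definition}\newtheorem{rmk}{Remark}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Tr{\operatorname{Tr}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Highly connected graph codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many graphs can we choose on a set of $n$ vertices, if the symmetric difference of any two of them is to be $k$-connected? Alon, Gujgiczer, K\"orner, Milojevi\'c and Simonyi answered this question for $k=1$, and for $k=2$ with $n$ even. We treat every $k$. We prove that if $n-1$ is a prime larger than $2^{k-1}$, then the answer is exactly the size of the largest binary code of length $n-1$ and distance $k$, and that for fixed $k$ and arbitrary $n$ it has order $2^n/n^{\lfloor (k-1)/2\rfloor}$. For linear families we obtain the corresponding exact result for all but $O_k(\log x)$ values of $n\le x$. It follows that when $k=3$ non-linear families can be almost twice as large as linear ones.
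\end{abstract}

\section{Introduction}

A family of graphs on a common set of $n$ vertices is a \emph{$k$-connectivity code} if the symmetric difference of any two distinct members is $k$-connected. (The symmetric difference is a graph on all $n$ vertices, and a graph is \emph{$k$-connected} if it has more than $k$ vertices and cannot be disconnected by deleting fewer than $k$ of them.) The code is \emph{linear} if it is closed under symmetric differences. For $1\le k<n$, let $M(n,k)$ be the maximum size of a $k$-connectivity code on $n$ vertices, and let $L(n,k)$ be the maximum size of a linear one. Our subject is the determination of these two functions.

The problem goes back to the paper of Alon, Gujgiczer, K\"orner, Milojevi\'c and Simonyi~\cite{AGKMS} in which codes of this kind were introduced. They proved that $M(n,1)=2^{n-1}$, and that $M(n,2)=2^{n-2}$ if $n$ is even. For higher connectivity they showed that $L(n,3)=2^{n-\ell-1}$ when $n=2^\ell-1$, and left the remaining cases open. Later work has considered other properties of the differences~\cite{BGMW}, and ordinary connectivity in other host graphs~\cite{Alon,Tian}. We know of no further results on $M(n,k)$ or $L(n,k)$ for $k\ge3$.

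There is a natural upper bound. Write $A(m,k)$ for the maximum size of a subset of $\F_2^m$ with minimum Hamming distance at least $k$, and $B(m,k)$ for the maximum size of such a subspace. A $k$-connected graph has minimum degree at least $k$, so the neighbourhoods of a fixed vertex in the members of a $k$-connectivity code are at distance at least $k$ from one another. Hence
\begin{equation}\label{upper}
M(n,k)\le A(n-1,k)\qquad\text{and}\qquad L(n,k)\le B(n-1,k).
\end{equation}
Although these bounds use the edges at only one vertex, our first result shows that they are attained.

\begin{thm}\label{prime}
Let $p$ be an odd prime and let $2\le k\le p-1$, with $2^{k-1}\not\equiv1\pmod p$. Then
$$M(p+1,k)=A(p,k)\qquad\text{and}\qquad L(p+1,k)=B(p,k).$$
If $k$ is even, then also $M(p,k-1)=A(p-1,k-1)$.
\end{thm}

Given $k\ge2$, the hypotheses hold for every prime $p>2^{k-1}$. For these orders, therefore, the problem is equivalent to the central problem of binary coding theory. The reason is the following fact about multicoloured subgraphs of complete graphs. Its case $k=2$ is Kotzig's theorem~\cite{Kotzig} that $K_{p+1}$ has a perfect $1$-factorisation.

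\begin{thm}\label{colouring}
For every odd prime $p$ there is a proper $p$-colouring of $E(K_{p+1})$ with the following property. If $2\le k\le p-1$ and $2^{k-1}\not\equiv1\pmod p$, then the edges of any $k$ colours form a $k$-connected spanning subgraph.
\end{thm}

For linear codes a second construction needs no arithmetic condition on $n$. A linear binary code is \emph{projective} if the columns of its generator matrix are distinct and non-zero. Logarithms are to base $2$ throughout.

\begin{thm}\label{linear}
Let $n\ge6k\log n$, and suppose that $B(n-1,k)$ is attained by a projective code. Then
$$L(n,k)=B(n-1,k).$$
Among the integers $n$ with $6k\log n\le n\le x$, the second hypothesis fails for at most $2k\log x$, and for none if $k\le4$.
\end{thm}

In particular, for every large $n$ we have
\begin{equation}\label{34}
L(n,3)=2^{n-1-\lceil\log n\rceil}\qquad\text{and}\qquad L(n,4)=2^{n-2-\lceil\log(n-1)\rceil}.
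\end{equation}
Together, the two constructions give the order of magnitude for each fixed $k$, and the exponential rate for all $k$, with no exceptional values of $n$.

\begin{thm}\label{order}
For every fixed $k$, both $M(n,k)$ and $L(n,k)$ are
$$\Theta\left(\frac{2^n}{n^{\lfloor(k-1)/2\rfloor}}\right).$$
Moreover, $\log M(n,k)=\log A(n-1,k)+o(n)$, uniformly in $1\le k<n$.
\end{thm}

The optimal connectivity codes in~\cite{AGKMS} may all be taken to be linear. This is no longer possible when $k=3$.

\begin{cor}\label{nonlinear}
$\displaystyle\limsup_{n\to\infty}\,M(n,3)/L(n,3)=2$.
\end{cor}

Section~\ref{tools} collects the standard results that we need. Theorems~\ref{prime} and~\ref{colouring} are proved in Section~\ref{primes}, Theorem~\ref{linear} in Section~\ref{lin}, and Theorem~\ref{order} and Corollary~\ref{nonlinear} in Section~\ref{general}. In Section~\ref{problems} we describe the cases in which the exact answer is still unknown.

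\section{Tools}\label{tools}

Two classical results on sumsets will be used to prove Theorem~\ref{colouring}. Proofs of both can be found in~\cite[Chapter 2]{Nath}.

\begin{cdthm}
If $p$ is prime and $P,Q\subset\Z_p$ are non-empty, then $|P+Q|\ge\min\{p,|P|+|Q|-1\}$.
\end{cdthm}

\begin{vosper}
If $p$ is prime and $P,Q\subset\Z_p$ satisfy $|P|,|Q|\ge2$ and $|P+Q|=|P|+|Q|-1\le p-2$, then $P$ and $Q$ are arithmetic progressions with the same common difference.
\end{vosper}

We shall also need some facts about binary codes, for which see~\cite{MS}. Shortening a code gives
\begin{equation}\label{shorten}
A(m+1,k)\le2A(m,k)\qquad\text{and}\qquad B(m+1,k)\le2B(m,k).
\end{equation}
If $k$ is even, then $A(m,k)=A(m-1,k-1)$ and $B(m,k)=B(m-1,k-1)$. The Singleton bound and the Gilbert--Varshamov bound imply that, for $m\ge k$,
\begin{equation}\label{GV}
\frac{2^m}{(m+1)^{k-1}}\le B(m,k)\le A(m,k)\le2^{m-k+1}.
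\end{equation}
With $t=\lfloor(k-1)/2\rfloor$, the even-weight subcodes of shortened BCH codes and the sphere-packing bound give
\begin{equation}\label{BCH}
\frac{2^{m-1}}{(2m)^t}\le B(m,k)\le A(m,k)\le2^m\binom mt^{-1}.
\end{equation}
For Corollary~\ref{nonlinear} we use the theorem of Kabatyanskii and Panchenko~\cite{KP} that
\begin{equation}\label{KP}
A(m,3)=(1+o(1))\,2^m/m\qquad\text{as }m\to\infty.
\end{equation}

Finally, our two functions are monotone in $n$.

\begin{obs}\label{mono}
$M(n+1,k)\ge M(n,k)$ and $L(n+1,k)\ge L(n,k)$.
\end{obs}

\begin{proof}
Fix a vertex $v$, and in each graph of a code join a new vertex to the neighbours of $v$. This operation commutes with taking symmetric differences, and adding a vertex of degree at least $k$ preserves $k$-connectivity.
\end{proof}

\section{The case $n=p+1$}\label{primes}

Let $p$ be an odd prime and let $V=\Z_p\cup\{\infty\}$. Give the edge $xy$ colour $x+y$ for distinct $x,y\in\Z_p$, and give the edge $x\infty$ colour $2x$. Every vertex meets each colour exactly once; this is the factorisation used by Kotzig. For $P\subset\Z_p$, let $G_P$ be the graph on $V$ formed by the edges with colours in $P$. Note that if $\lambda\ne0$, then the map $x\mapsto\lambda x+\mu$, fixing $\infty$, is an isomorphism from $G_P$ to $G_{\lambda P+2\mu}$.

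Deleting $\infty$ from $G_P$ leaves an addition Cayley graph, and sumset methods were used to study the connectivity of such graphs by Grynkiewicz, Lev and Serra~\cite{GLS}. Here the Cauchy--Davenport Theorem quickly gives connectivity $|P|-1$. The work lies in showing that the edges at $\infty$ raise this to $|P|$.

\begin{proof}[Proof of Theorem~\ref{colouring}]
Let $|P|=k$, and suppose that $G_P$ is not $k$-connected. Then there is a partition $V=S\cup T\cup X$, with $S$ and $T$ non-empty and $|X|\le k-1$, such that no edge of $G_P$ joins $S$ to $T$. Since $G_P$ is $k$-regular, we have $|S|,|T|\ge2$. By symmetry we may assume that $\infty\notin S$.

If $x\in S$ and $a\in P$, then $a-x$ is either $x$ itself or a neighbour of $x$. Hence
$$P-S\subset(S\cup X)\setminus\{\infty\}.$$
The set $T$ contains an element of $\Z_p$, so $P-S\ne\Z_p$, and the Cauchy--Davenport Theorem gives $|P-S|\ge|S|+k-1$. It follows that
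\begin{equation}\label{tight}
|X|=k-1,\qquad\infty\in T\qquad\text{and}\qquad P-S=S\cup X.
\end{equation}
There are now two cases.

\medskip
\noindent Case 1: $|T|=2$.
\medskip

After a translation we may assume that $T=\{0,\infty\}$. Both of these vertices have degree $k$, so they are adjacent to each other and to every vertex of $X$. The colours at $0$ show that $P=X\cup\{0\}$, and those at $\infty$ show that $P=\{2x:x\in X\}\cup\{0\}$. Thus multiplication by $2$ permutes $X$, which is a set of $k-1$ non-zero residues. Taking the product of its elements, we obtain $2^{k-1}\equiv1\pmod p$, contrary to our hypothesis.

\medskip
\noindent Case 2: $|T|\ge3$.
\medskip

By~\eqref{tight}, we have $|P-S|=|P|+|S|-1=p+1-|T|\le p-2$. Vosper's Theorem, applied to $P$ and $-S$, shows that $P$ and $S$ are arithmetic progressions with the same difference. After an affine change of coordinates we may therefore assume that
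$$S=\{0,1,\ldots,s-1\}\qquad\text{and}\qquad P=\{a,a+1,\ldots,a+k-1\},$$
where $s\ge2$. Then $P-S$ consists of the residues of $a-s+1,\ldots,a+k-1$.

Since $0\in S\subset P-S$, we may choose the integer $a$ so that
$$a-s+1\le0\le a+k-1.$$
The residue of $a+k$ does not lie in $P-S$, because $P-S\ne\Z_p$, and so it does not lie in $S$. As $a+k\ge1$, this forces $a+k\ge s$. Hence $a\le s-1\le a+k-1$.

Since $k\ge2$, it follows that $P$ contains $s-1$, and also one of $s-2$ and $s$. One of these two consecutive integers is even, and both lie between $0$ and $2(s-1)$. Thus $2x\in P$ for some $x\in S$. But then $x\infty$ is an edge between $S$ and $T$, a contradiction.
\end{proof}

\begin{rmk}
For this colouring the condition on $2^{k-1}$ is necessary. If $2\le k\le p-1$ and $2^{k-1}\equiv1\pmod p$, let $X\subset\Z_p^*$ be a union of cosets of $\langle2\rangle$ with $|X|=k-1$. Then $X$ separates $\{0,\infty\}$ from the rest of $G_{X\cup\{0\}}$.
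\end{rmk}

To obtain a code, we let each codeword select a set of colours. This device is due to the authors of~\cite{AGKMS}, who applied it to the even-weight code in order to obtain Hamiltonian differences. It was applied to Hamming codes in~\cite{BGMW}.

\begin{proof}[Proof of Theorem~\ref{prime}]
The upper bounds are given by~\eqref{upper}. Let $C$ be a binary code of length $p$ and minimum distance at least $k$, and regard its words as subsets of $\Z_p$. If $P,Q\in C$ are distinct, then $G_P\triangle G_Q=G_{P\triangle Q}$ contains all the edges of at least $k$ colours, and so is $k$-connected by Theorem~\ref{colouring}. Thus $\{G_P:P\in C\}$ is a $k$-connectivity code of size $|C|$, and it is linear if $C$ is. This proves the first two equalities.

Deleting $\infty$ from each of these graphs gives a $(k-1)$-connectivity code of the same size on $p$ vertices. Hence, if $k$ is even, $M(p,k-1)\ge A(p,k)=A(p-1,k-1)$.
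\end{proof}

\section{Linear codes}\label{lin}

In the construction above, every vertex of a given graph sees the same codeword. Some of the differences are therefore very sparse, and their connectivity depends on the arithmetic of $n$. Given a linear code, we can instead arrange for different vertices to see different codewords.

We shall use symmetric matrices whose rows lie in the code, in the spirit of Tanner~\cite{Tanner}. Such matrices were applied to a different problem on graph codes by Kopparty, Potukuchi and Sha~\cite{KPS}. Ours come from the trace forms of a finite field, and their diagonals, which are also codewords, supply the edges at one extra vertex.

\begin{lemma}\label{trace}
Let $C$ be a projective linear code of length $n-1$, dimension $d$ and minimum distance at least $k$. If $2^d\ge256\,n^{2k+2}$, then $L(n,k)\ge2^d$.
\end{lemma}

\begin{proof}
Put $m=n-1$, and let $g_1,\ldots,g_m\in\F_2^d$ be the columns of a generator matrix of $C$. They are distinct and non-zero, and the distance condition says that
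\begin{equation}\label{distance}
\text{each non-zero linear functional equals $1$ on at least $k$ of the $g_i$.}
\end{equation}
In particular, any $m-k+1$ of them span $\F_2^d$.

Let $K$ be the field of order $2^d$, and let $\Tr:K\to\F_2$ be the trace. Recall that $\Tr(y^2)=\Tr(y)$, and that the bilinear form $(x,y)\mapsto\Tr(axy)$ is non-degenerate for every $a\ne0$. Choose an $\F_2$-linear isomorphism $\phi:\F_2^d\to K$ uniformly at random, and put $x_i=\phi(g_i)$. For each $a\in K$, define a graph $H_a$ on $[m]\cup\{\infty\}$ by
$$ij\in E(H_a)\iff\Tr(ax_ix_j)=1,\qquad i\infty\in E(H_a)\iff\Tr(ax_i^2)=1,$$
where $i,j\in[m]$ are distinct. We have $H_a\triangle H_b=H_{a+b}$. It therefore suffices to show that, with positive probability, $H_a$ is $k$-connected for every $a\ne0$.

We first check the degrees. Let $a\ne0$. The degree of $i\in[m]$ is the number of $j\in[m]$ with $\Tr(ax_ix_j)=1$, where $j=i$ accounts for the edge $i\infty$. The degree of $\infty$ is the number of $j$ with $\Tr(ax_j^2)=1$. Both $y\mapsto\Tr(ax_iy)$ and $y\mapsto\Tr(ay^2)$ are non-zero $\F_2$-linear functionals. So, by~\eqref{distance}, $H_a$ has minimum degree at least $k$ for every choice of $\phi$.

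Now suppose that $H_a$ is not $k$-connected for some $a\ne0$. Partition its vertex set as $S\cup T\cup X$, with $S$ and $T$ non-empty, $|X|\le k-1$, and no edges between $S$ and $T$. By the bound on the degrees, $|S|,|T|\ge2$. Let
$$U=\langle g_i:i\in S\setminus\{\infty\}\rangle\qquad\text{and}\qquad W=\langle g_j:j\in T\setminus\{\infty\}\rangle.$$
Both spaces are non-zero, and $U+W=\F_2^d$ since at most $k-1$ columns have been omitted. On the other hand, $\phi(U)$ and $\phi(W)$ are orthogonal with respect to the non-degenerate form $\Tr(axy)$, so $\dim U+\dim W\le d$. Hence $\F_2^d=U\oplus W$, and
\begin{equation}\label{perp}
\phi(W)=\{y\in K:\Tr(axy)=0\text{ for all }x\in\phi(U)\}.
\end{equation}
Exchanging $S$ and $T$ if necessary, we may assume that $u=\dim U\le d/2$.

Since the columns are non-zero and $U\cap W=\{0\}$, we have
$$S\setminus\{\infty\}=\{i\in[m]\setminus X:g_i\in U\}.$$
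So the pair $(U,W)$ is determined by $X\cap[m]$, together with $u$ columns which form a basis of $U$. It therefore belongs to a list of at most $n^{k-1+u}$ pairs of complementary subspaces, and this list does not depend on $\phi$ or $a$. For any fixed pair on the list, conditional on the restriction of $\phi$ to $U$, the space $\phi(W)$ is uniformly distributed among the $2^{u(d-u)}$ complements of $\phi(U)$. We bound the probability that a separation exists by considering two cases.

\medskip
\noindent Case 1: $2\le u\le d/2$.
\medskip

For fixed $a$ and $(U,W)$, the event~\eqref{perp} has probability at most $2^{-u(d-u)}$. Observe that
$$u(d-u)-d=(u-1)(d-u)-u\ge\frac{ud}4-u.$$
Put $q=2n\cdot2^{-d/4}$, so that $q\le\frac12n^{-(k-1)/2}$ by our assumption on $d$. Summing over $u$, $(U,W)$ and $a$, we see that the probability that this case occurs is at most
$$\sum_{2\le u\le d/2}n^{k-1+u}\,2^{d-u(d-u)}\;\le\;n^{k-1}\sum_{u\ge2}q^u\;\le\;2n^{k-1}q^2\;\le\;\frac12.$$

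\medskip
\noindent Case 2: $u=1$.
\medskip

Here we cannot afford to sum over $a$, but it turns out that only one value of $a$ is possible. The columns are distinct and $|S|\ge2$, so $S=\{i,\infty\}$ for some $i\in[m]$. Neither of these vertices has a neighbour in $T$. Thus the non-zero functionals $\Tr(ax_iy)$ and $\Tr(ay^2)$ both vanish on the hyperplane $\phi(W)$, and so they are equal.

Write $a=b^2$. Then $\Tr(ay^2)=\Tr(by)$, so $b^2x_i=b$, that is, $b=1/x_i$. Consequently
$$\phi(W)=\{y\in K:\Tr(y/x_i)=0\}.$$
The right-hand side depends only on the restriction of $\phi$ to $U=\langle g_i\rangle$. So for a fixed pair $(U,W)$ this event has probability at most $2^{1-d}$, and the probability that this case occurs is at most $n^k2^{1-d}<1/2$.

\medskip
Hence there is a choice of $\phi$ for which neither case occurs, and the lemma follows.
\end{proof}

It remains to see how often the best linear code may be taken to be projective. Given $k$, write
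$$\rho(m)=m-\log B(m,k).$$
This is a non-negative integer, and by~\eqref{shorten} it is non-decreasing in $m$.

\begin{lemma}\label{proj}
If $\rho(m)=\rho(m-2)$, then every linear code attaining $B(m,k)$ is projective.
\end{lemma}

\begin{proof}
If such a code has a zero column or two equal columns, then there are two coordinates on which at least half of its words vanish. Deleting these coordinates from those words gives $B(m-2,k)\ge B(m,k)/2$, and so $\rho(m-2)<\rho(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Since $n\ge6k\log n$ and $n\ge2$, we have $n\ge30$ and $2^n\ge n^{6k}$. So by~\eqref{GV},
$$B(n-1,k)\;\ge\;\frac{2^{n-1}}{n^{k-1}}\;\ge\;\frac{n^{5k+1}}2\;\ge\;256\,n^{2k+2}.$$
The equality $L(n,k)=B(n-1,k)$ now follows from Lemma~\ref{trace} and~\eqref{upper}.

If no optimal code is projective, then $\rho(n-1)-\rho(n-3)\ge1$ by Lemma~\ref{proj}. We may take $x$ to be an integer, and then the number of such $n\le x$ is at most
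$$\sum_{n=3}^x\big(\rho(n-1)-\rho(n-3)\big)\;\le\;2\rho(x-1)\;\le\;2k\log x,$$
again by~\eqref{GV}.

Finally let $k\le4$, and put $m=n-1$ and $\rho=\rho(m)$. A code is projective if and only if its dual has no word of weight $1$ or $2$. This is certainly so if the columns of a parity-check matrix include three disjoint bases of $\F_2^\rho$. For $k=1$ we take the whole of $\F_2^m$, and for $k=2$ the even-weight code.

For $k=3$ we have $\rho=\lceil\log(m+1)\rceil$, and the columns of the parity-check matrix may be any $m$ distinct non-zero vectors of $\F_2^\rho$. For $k=4$ we have $\rho=\lceil\log m\rceil+1$, and they may be any $m$ distinct vectors of odd weight. In both cases $\rho\ge7$ and $m\ge3\rho$, and every proper subspace omits at least $2^{\rho-2}>2\rho$ of the permitted vectors. We can therefore choose three disjoint bases one after another, and then choose the remaining columns arbitrarily. This completes the proof, and also establishes~\eqref{34}.
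\end{proof}

\section{Arbitrary values of $n$}\label{general}

We now pass from a general $n$ to a slightly smaller order at which one of our constructions applies.

\begin{proof}[Proof of Theorem~\ref{order}]
First let $k$ be fixed, let $t=\lfloor(k-1)/2\rfloor$, and let $n$ be large. By~\eqref{BCH} we have $\rho(m)=t\log m+O_k(1)$. So there is an integer $c$, depending only on $k$, such that
$$\rho(n-1)-\rho(\lfloor n/2\rfloor)\le c.$$
Among the $c+1$ integers $n,n-2,\ldots,n-2c$ there is therefore an $n'$ with $\rho(n'-1)=\rho(n'-3)$. Observation~\ref{mono}, Lemma~\ref{proj}, Theorem~\ref{linear} and~\eqref{shorten} give
$$L(n,k)\;\ge\;L(n',k)\;=\;B(n'-1,k)\;\ge\;2^{-2c}B(n-1,k).$$
As $L(n,k)\le M(n,k)\le A(n-1,k)$, the first statement follows from~\eqref{BCH}.

For the second statement we may assume that $k\ge2$, since the first covers $k=1$. Let us count the odd primes $p<n$ with $2^{k-1}\equiv1\pmod p$. The order $e$ of $2$ modulo such a prime divides $k-1$. For a given $e$, at most $e$ primes divide $2^e-1$, and at most $n/e$ primes below $n$ are congruent to $1$ modulo $e$. So each $e$ accounts for at most $\sqrt n$ primes. Since $k-1$ has at most $n^{o(1)}$ divisors, there are at most $n^{1/2+o(1)}$ such primes in all, uniformly in $k$.

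Let $\eps>0$. By the Prime Number Theorem, if $n$ is large in terms of $\eps$ then there is a prime $p$ with $(1-\eps)n\le p<n$ and $2^{k-1}\not\equiv1\pmod p$. If $k<p$, then Observation~\ref{mono}, Theorem~\ref{prime} and~\eqref{shorten} give
$$M(n,k)\;\ge\;A(p,k)\;\ge\;2^{-\eps n}A(n-1,k).$$
If $k\ge p$, then $A(n-1,k)\le2^{\eps n}$ by~\eqref{GV}, and so the bound $M(n,k)\ge2^{-\eps n}A(n-1,k)$ is trivial. Together with~\eqref{upper}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nonlinear}]
For large $n$, the sphere-packing bound and~\eqref{34} give
$$M(n,3)\le A(n-1,3)\le2^{n-1}/n<2L(n,3).$$
In the other direction, let $p$ be the least prime larger than $2^\ell$, so that $p=(1+o(1))2^\ell$ as $\ell\to\infty$. Then $L(p+1,3)=2^{p-\ell-1}$ by~\eqref{34}, whereas Theorem~\ref{prime} and~\eqref{KP} give $M(p+1,3)=A(p,3)=(1+o(1))2^{p-\ell}$.
\end{proof}

\section{Further problems}\label{problems}

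For fixed $k$ and general $n$, we have determined $M(n,k)$ only up to a constant factor. The following extension of Theorem~\ref{colouring} would show that $M(n,k)=A(n-1,k)$ for all large $n$, except possibly when $n$ is odd and $k$ is even.

\begin{conj}
Let $k\ge3$, and let $n$ be even and sufficiently large. Then $K_n$ has a $1$-factorisation in which the union of any $k$ factors is $k$-connected.
\end{conj}

When $n$ is odd and $k$ is even, we have no way of using an arbitrary non-linear code without loss.

\begin{qu}
Let $k\ge4$ be even. Is $M(n,k)=(1+o(1))A(n-1,k)$ as $n\to\infty$ through the odd integers?
\end{qu}

Lastly, two equal columns in the construction of Lemma~\ref{trace} produce two vertices which have the same neighbours elsewhere in every graph of the code, and such a pair may be cut off by $k-1$ vertices. We expect that a different construction can avoid this.

\begin{prob}
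Remove the hypothesis of projectivity from Theorem~\ref{linear}.
\end{prob}

\end{document}
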